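# Sharp forms of Shkredov's theorems on energies of difference sets and on self-dual sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite subset $A$ of an abelian group with additive energy $|A|^3/K$ satisfies $E_3(A-A)\ge K^{7/4}|A|^4$, and that the exponent $7/4$ is optimal, even in $\mathbb Z$. The optimal exponent was previously known only to lie in $[3/2,2]$. We also prove the strong structure theorem for self-dual sets proposed by Shkredov. Our version needs no connectedness assumption and loses no logarithms. It allows any moment $p>3$ in place of the fourth, and it fails for $p=3$.

## 1. Introduction

Throughout, $A$ is a finite nonempty subset of an abelian group, $n=|A|$ and $D=A-A$. For finite sets $B,C$ put

$$B_x=B\cap(B-x),\qquad r_B(x)=|B_x|,\qquad E(B,C)=\sum_x r_B(x)r_C(x),$$

$$E_p(B)=\sum_x r_B(x)^p,\qquad E_p^D(B)=\sum_{x\in D}r_B(x)^p\le E_p(B),\qquad E(B)=E_2(B).$$

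We often use the Cauchy–Schwarz bound $E(B,C)\,|B\pm C|\ge |B|^2|C|^2$.

Let $X,X'$ be independent and uniform on $A$, and let $\mathbf H$ denote Shannon entropy. Define

$$K=\frac{n^3}{E(A)},\qquad L_\pm=\frac{\exp \mathbf H(X\pm X')}{n},\qquad K_\pm=\frac{|A\pm A|}{n}.$$

Entropy is at least minus the logarithm of the collision probability, and at most the logarithm of the support size. Hence $K\le L_\pm\le K_\pm$.

### 1.1. Energies of difference sets and sumsets

Shkredov [8, Proposition 29 and Theorem 30] proved

$$E_3^D(A\pm A)\ge \max(K_-,K_\pm)\,n^4,\qquad E_3^D(A\pm A)\ge K^{9/4}K_-^{-1/2}n^4. \tag{1}$$

This gives $E_3(A-A)\gg K^{7/4}n^4$ under the extra hypothesis $K_-\ll K$, which says that $A-A$ is as small as the energy allows. For general sets, (1) gives $K^{3/2}n^4$. The best upper bound in [8] is $K^2n^4$, attained by the sum of a subspace and a dissociated set. I know of no later improvement of these bounds.

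**Theorem 1.** For every $A$,

$$E_3^D(A-A)\ \ge\ L_-^{7/4}n^4\ \ge\ K^{7/4}n^4,\qquad E_3^D(A+A)\ \ge\ L_+^{9/4}L_-^{-1/2}n^4.$$

More generally, for real $2\le p\le3$,

$$E_p^D(A-A)\ge L_-^{\theta_p}n^{p+1},\qquad\text{where } \theta_p=\frac{p^2-p+1}{p+1}.$$

For both signs this implies the second bound in (1). For difference sets it gains a factor of at least $(K_-/K)^{1/2}$.

**Theorem 2.** Fix an integer $m\ge5$ and let $p=2+3/(m-2)$. There are sets $A=-A\subset\mathbb Z$ with $K$ arbitrarily large such that

$$K_\pm\ll_m K\qquad\text{and}\qquad E_p(A\pm A)\ll_m K^{\theta_p}n^{p+1}.$$

The case $m=5$ shows that the exponent $7/4$ cannot be increased, even under Shkredov's extra hypothesis.

In terms of the doubling constant alone, (1) gives the exponent $1$. We improve this too.

**Theorem 3.** For every $A$,

$$E_3^D(A-A)\ge K_-^{7/5}n^4,\qquad E_3^D(A+A)\ge K_+^{18/13}n^4.$$

### 1.2. Self-dual sets

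Let $Q(A)=\sum_sE(A_s)$ be the number of three-dimensional cubes in $A$. This is the unnormalised Gowers norm $\|A\|_{\mathcal U^3}$ of [8]. For $p>2$ put

$$\Delta_p=\big(E_p(A)/E(A)\big)^{1/(p-2)}.$$

This is the power mean of order $p-2$ of $r_A$ with respect to the probability measure $r_A^2/E(A)$, so it is nondecreasing in $p$. Hence

$$Q(A)\le E_3(A)\le \Delta_pE(A)\qquad(p\ge3). \tag{2}$$

Shkredov [8, Theorem 46] studied sets for which (2) is nearly an equality with $p=4$, that is, $Q(A)^2\approx E(A)E_4(A)$. Under two connectedness assumptions, and with losses of powers of $\log n$, he characterised them through a set of popular differences $s$ for which $A_s$ contains a large set of small doubling. He also found many disjoint sets of this kind.

He called this a weak structural result. In [8, Remark 47] he proposed a stronger one: that there are disjoint sets $H_j\subseteq A$ of small doubling which by themselves account for $E(A)$, $E_3(A)$ and $E_4(A)$. I know of no earlier proof. We prove it under weaker hypotheses.

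**Theorem 4.** Let $p>3$, $M\ge2$ and $\Delta=\Delta_p$. Write $f\lesssim g$ if $f\le M^Cg$ with $C$ depending only on $p$, and $f\approx g$ if $f\lesssim g\lesssim f$.

**(a)** Suppose $Q(A)\ge \Delta E(A)/M$. Then there are pairwise disjoint sets $H_j\subseteq A_{s_j}$, $1\le j\le k$, with

$$|H_j|\approx\Delta,\qquad |H_j-H_j|\lesssim|H_j|,\qquad E(A,H_j)\lesssim|H_j|^3,$$

and

$$\sum_{j=1}^k|H_j|^{t+1}\gtrsim E_t(A)\qquad\text{for all }2\le t\le p. \tag{3}$$

If also $Q(A')\ge Q(A)/M$ for every $A'\subseteq A$ with $|A'|\ge n/2$, then $\sum_j|H_j|\gtrsim n$.

**(b)** Conversely, suppose $A$ contains disjoint sets $H_1,\dots,H_k$ whose sizes are within a factor $M$ of one another. Suppose that $|H_j-H_j|\le M|H_j|$, and that $\sum_j|H_j|^{t+1}\ge E_t(A)/M$ for $t\in\{2,p\}$. Then $Q(A)\gtrsim\Delta E(A)$.

**(c)** Part (a) is false for $p=3$, even with $M=2$.

The case $p=4$ of (a) gives the statement proposed in [8].

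## 2. Proofs of Theorems 1 and 3

As in [8], we balance two estimates based on the Katz–Koester inclusion $A_s\pm A\subseteq(A\pm A)_s$ from [2]. We carry out both in the entropy calculus of Ruzsa [5] and Tao [9]. The gain is that, for difference sets, both estimates then involve the same parameter $L_-$. In [8] one involves $K$ and the other $K_-$.

All random variables below take finitely many values.

**Lemma 5.** Suppose that $U\in D$ and $Z,Z+U\in B$ almost surely. Then for $p>0$,

$$\log E_p^D(B)\ge \mathbf H(U)+p\,\mathbf H(Z\mid U).$$

*Proof.* Given $U=u$, the variable $Z$ lies in $B_u$. Put $\pi(u)=\mathbb P(U=u)$. The right side is at most $\sum_u\pi(u)\log\big(r_B(u)^p/\pi(u)\big)$. By Jensen's inequality this is at most $\log E^D_p(B)$. ∎

The next lemma is a standard consequence of the data processing inequality.

**Lemma 6.** If $Y$ is independent of $(X,U)$, then

$$\mathbf H(X+Y\mid U)-\mathbf H(X\mid U)\ge \mathbf H(X+Y)-\mathbf H(X).$$

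*Proof.* This is a rearrangement of $\mathbf I(X+Y;U)\le \mathbf I(X,Y;U)=\mathbf I(X;U)$. ∎

Put $h=\log n$ and $\ell=\log L_-$.

**Proposition 7.** Let $\varepsilon=\pm1$, $S=A+\varepsilon A$ and $2\le p\le3$. Let $X$ be uniform on $A$, and let $Y$ be any $A$-valued random variable independent of $X$. Put

$$\lambda=\mathbf H(X+\varepsilon Y)-h,\qquad e=\log\big(E_p^D(S)/n^{p+1}\big).$$

Then $(p+1)e\ge p^2\lambda-(p-1)\ell$.

*Proof.* Let $X_1,X_2,X_3$ be independent and uniform on $A$. Put

$$V=(X_2-X_1,\ X_1+\varepsilon X_3),$$

and define $\tau$ by $\mathbf H(V)=2h+\tau$.

*First estimate.* Both $X_1+\varepsilon X_3$ and $X_2+\varepsilon X_3$ lie in $S$. Their difference $X_2-X_1$ has entropy $h+\ell$, so

$$\mathbf H(X_1+\varepsilon X_3\mid X_2-X_1)=h+\tau-\ell.$$

Lemma 5 gives

$$e\ge p\tau-(p-1)\ell. \tag{4}$$

*Second estimate.* We begin with an entropy form of a Cauchy–Schwarz argument of Schoen and Shkredov [6, 7]. Let $(X_1',X_2',X_3')$ be a conditionally independent copy of $(X_1,X_2,X_3)$ given $V$. The six variables have joint entropy $6h-\mathbf H(V)=4h-\tau$.

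Put $U=X_1'-X_1\in D$. Both triples give the same value of $V$, so

$$X_2'=X_2+U,\qquad X_3'=X_3-\varepsilon U.$$

Consequently

$$4h-\tau=\mathbf H(U,X_1,X_2,X_3)\le \mathbf H(U)+3\mu,\qquad\text{where }\mu=\max_i\mathbf H(X_i\mid U).$$

Since $\mu\le h$ and $p\le3$, this implies

$$\mathbf H(U)+p\mu\ge(p+1)h-\tau.$$

Choose $i$ attaining $\mu$, and take $Y$ independent of all six variables. By Lemma 6,

$$\mathbf H(X_i+\varepsilon Y\mid U)\ge\mu+\lambda.$$

Both $X_i+\varepsilon Y$ and $X_i'+\varepsilon Y$ lie in $S$. Their difference is $\pm U$, with a sign depending only on $i$ and $\varepsilon$. Lemma 5 gives $\log E_p^D(S)\ge\mathbf H(U)+p(\mu+\lambda)$, and so

$$e\ge p\lambda-\tau. \tag{5}$$

Adding $p$ times (5) to (4) proves the proposition. ∎

**Proof of Theorem 1.** Take $Y$ uniform on $A$ in Proposition 7. Then $\lambda=\ell$ if $\varepsilon=-1$, and $\lambda=\log L_+$ if $\varepsilon=1$. ∎

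**Proof of Theorem 3 for differences.** Put $e=\log(E_3^D(D)/n^4)$. For each $d\in D$ fix one pair $(y,z)\in A^2$ with $y-z=d$. Let $(Y,Z)$ be uniform on these $|D|$ pairs. Let $X$ be uniform on $A$ and independent of $(Y,Z)$, and put $\lambda=\mathbf H(X-Y)-h$.

The pair $(Y-X,\,X-Z)$ determines $Y-Z$, hence $(Y,Z)$, hence $X$. Its entropy is therefore $2h+\log K_-$. Both $X-Z$ and $(X-Z)+(Y-X)$ lie in $D$. Lemma 5, with shift $Y-X$, gives

$$e\ge3\log K_--2\lambda.$$

Theorem 1 gives $\ell\le4e/7$. Proposition 7 then gives $9\lambda\le4e+2\ell\le36e/7$, so $\lambda\le4e/7$. Therefore $15e/7\ge3\log K_-$, as required. ∎

**Proof of Theorem 3 for sums.** We use Plünnecke's theorem [3, 10]: if $F$ is finite and nonempty and $|F+A|\le\kappa|F|$, then some nonempty $F'\subseteq F$ satisfies $|F'+A+A|\le\kappa^2|F'|$.

Put $S=A+A$ and $\mathcal E=E_3^D(S)$. Fix $s\in D$ and take $F=A_s$. Since $F+A\subseteq S_s$, we may take $\kappa=r_S(s)/r_A(s)$. The function $r_{F'}$ is supported on $D$, and $E_{3/2}(F')\le|F'|^{5/2}$. By Cauchy–Schwarz and Hölder,

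$$\frac{|S|^2|F'|}{\kappa^2}\le E(S,F')\le\mathcal E^{1/3}|F'|^{5/3}.$$

As $|F'|\le r_A(s)$, this rearranges to

$$\mathcal E^{1/2}\,r_S(s)^3\ge|S|^3\,r_A(s)^2.$$

Summing over $s\in D$ gives $\mathcal E^{3/2}\ge|S|^3E(A)$. With $e=\log(\mathcal E/n^4)$, this says

$$e\ge2\log K_+-\tfrac23\log K. \tag{6}$$

Also $r_S(s)\ge n$ for $s\in D$, so $e\ge\log K_-\ge\ell$. Theorem 1 now gives $9\log K\le4e+2\ell\le6e$. Substituting into (6) yields $13e/9\ge2\log K_+$. ∎

## 3. Proof of Theorem 2

The example is the cone over a quadratic Veronese variety. It exploits the classical fact that the secant variety has dimension one less than expected. Rank-one matrices also appear as a sumset example in [1].

Implied constants in this section depend only on $m$. Let $q$ be a large odd prime. Let $\mathcal R_j$ be the set of symmetric $m\times m$ matrices over $\mathbb F_q$ of rank at most $j$. Take $A=\mathcal R_1$. Then $A=-A$ and $A\pm A\subseteq\mathcal R_2$.

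For a subspace $R\le\mathbb F_q^m$ of dimension $j$, let $\operatorname{Sym}(R)$ be the space of symmetric matrices with image in $R$. A basis of $R$ identifies it with the symmetric $j\times j$ matrices. Write $\det_R$ for the resulting determinant. We use the fact that if $\operatorname{im}y\cap\operatorname{im}z=0$, then $\operatorname{rank}(y\pm z)=\operatorname{rank}y+\operatorname{rank}z$. Indeed, $y\pm z$ is block diagonal in a suitable basis.

There are $O(q^{j(m-j)})$ subspaces of dimension $j$. Counting matrices by their images gives

$$|A|=q^m,\qquad|\mathcal R_2|\ll q^{2m-1},\qquad|\mathcal R_4|\ll q^{4m-6}.$$

**Lemma 8.** For $x\ne0$ we have $r_A(x)\le q+1$. Hence $E(A)\ll q^{2m+1}$.

*Proof.* Suppose $y,x+y\in A$. If $x$ has rank $1$, then $y\in\operatorname{Sym}(\operatorname{im}x)$, since otherwise $x+y$ has rank $2$. This leaves $q$ choices.

If $x$ has rank $2$, then $y$ has rank $1$ and its image is one of the $q+1$ lines in $R=\operatorname{im}x$. Fix a vector $v$ spanning this line, so that $y=cvv^T$. The function $c\mapsto\det_R(x+cvv^T)$ is affine and is nonzero at $0$. It therefore has at most one root. ∎

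**Lemma 9.** We have $r_{\mathcal R_2}(x)\ll q^{m+1}$ if $x$ has rank $1$ or $2$, and $r_{\mathcal R_2}(x)\ll q^4$ if $x$ has rank $3$ or $4$.

*Proof.* We count the matrices $y$ with $y,x+y\in\mathcal R_2$ according to the dimension of

$$R=\operatorname{im}x+\operatorname{im}y=\operatorname{im}y+\operatorname{im}(x+y).$$

This dimension is at most $4$.

*Case $\dim R\le2$.* Here $x$ has rank $1$ or $2$, and $y\in\operatorname{Sym}(W)$ for some plane $W\supseteq\operatorname{im}x$. There are $O(q^{m-2})$ such planes, and $q^3$ matrices for each. This gives $O(q^{m+1})$ choices.

*Case $\dim R=3$.* If $x$ had rank $1$, then $x+y$ would have rank $3$. So $x$ has rank $2$ or $3$, and there are $O(q^{m-3})$ choices or one choice for $R$, respectively.

Choose a plane $W$ with $\operatorname{im}y\subseteq W\subset R$, in $O(q^2)$ ways. Note that $W+\operatorname{im}x=R$. The matrix $y$ is a zero of the polynomial $z\mapsto\det_R(x+z)$ on the three-dimensional space $\operatorname{Sym}(W)$.

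This polynomial has degree at most $3$ and is not identically zero. If $x$ has rank $3$, it is nonzero at $z=0$. If $x$ has rank $2$, it is nonzero at $z=ww^T$ for $w\in W\setminus\operatorname{im}x$. It therefore has $O(q^2)$ zeros. In total there are $O(q^{m+1})$ choices in rank $2$ and $O(q^4)$ in rank $3$.

*Case $\dim R=4$.* Now $W=\operatorname{im}y$ and $\operatorname{im}(x+y)$ are complementary planes in $R$. So $x$ has rank $4$ and $R=\operatorname{im}x$. There are $O(q^4)$ choices for $W$, and we claim that $W$ determines $y$.

Extend a basis of $W$ to a basis of $R$ and write, in $2\times2$ blocks,

$$x=\begin{pmatrix}a&b\\ b^T&c\end{pmatrix},\qquad y=\begin{pmatrix}y_0&0\\0&0\end{pmatrix}.$$

The image of $x+y$ is complementary to $W$, so $c$ is invertible. Since $x+y$ has rank $2$, its Schur complement vanishes. Thus $y_0=bc^{-1}b^T-a$. ∎

The function $r_{\mathcal R_2}$ is supported on $\mathcal R_4$. Lemma 9 therefore gives

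$$E_p(\mathcal R_2)\ll q^{p(2m-1)}+q^{2m-1+p(m+1)}+q^{4m-6+4p}.$$

For $p=(2m-1)/(m-2)$ the first two exponents are equal, and they exceed the third by $(2m-7)/(m-2)>0$. For example, when $m=5$ and $p=3$ the exponents are $27,27,26$. Hence

$$n=q^m,\qquad E(A)\ll q^{2m+1},\qquad|A\pm A|\ll q^{2m-1},\qquad E_p(A\pm A)\ll q^{p(2m-1)}. \tag{7}$$

**Transfer to the integers.** Put $N=m(m+1)/2$. Lift $A\subset\mathbb F_q^N$ to the symmetric set $\tilde A\subset\mathbb Z^N\cap(-q/2,q/2)^N$. Clearly $E(\tilde A)\le E(A)$.

Reduction modulo $q$ is at most $2^N$-to-one on $\tilde D=\tilde A-\tilde A$, and at most $4^N$-to-one on $\tilde D-\tilde D$. So

$$|\tilde D|\le2^N|\mathcal R_2|,\qquad E_p(\tilde D)\le4^N2^{pN}E_p(\mathcal R_2).$$

The homomorphism $z\mapsto\sum_iz_i(10q)^{i-1}$ is injective on $\mathbb Z^N\cap(-2q,2q)^N$. It therefore maps $\tilde A$ to a symmetric set of integers satisfying (7).

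Finally, (7) gives $q^{m-1}\ll K\le K_\pm\ll q^{m-1}$. For our value of $p$ we have $\theta_p=p-m/(m-1)$, so

$$(m-1)\theta_p+m(p+1)=p(2m-1).$$

Thus $E_p(A\pm A)\ll K^{\theta_p}n^{p+1}$. ∎

## 4. Proof of Theorem 4

We use two standard results (see [10]).

* **Balog–Szemerédi–Gowers.** If $E(B)\ge|B|^3/\kappa$ with $\kappa\ge2$, then some $B'\subseteq B$ satisfies $|B'|\ge\kappa^{-C}|B|$ and $|B'-B'|\le\kappa^C|B'|$, where $C$ is absolute. See [4] for explicit exponents.
* **Ruzsa's triangle inequality.** $|Z|\,|B-B'|\le|B-Z|\,|B'-Z|$.

Write $r=r_A$ and $E=E(A)$. We have $a,a+x\in A_s$ exactly when $a,a+s\in A_x$. This gives the known identities (see [7])

$$\sum_sr_{A_s}(x)=r(x)^2,\qquad\sum_sE(A,A_s)=E_3(A). \tag{8}$$

### Proof of (a)

For $2\le t\le p$ we have $E_t(A)\le\Delta^{t-2}E$. So (3) follows once we find

$$k\gtrsim E/\Delta^3 \tag{9}$$

disjoint sets with the other stated properties. If $p>4$, then $\Delta_p/M\le Q(A)/E\le\Delta_4\le\Delta_p$, so this task reduces to the case $p=4$. We therefore assume $3<p\le4$.

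Step 1 follows [8], without dyadic pigeonholing. The main new point is Step 2, which shows that the structured pieces cannot overlap much.

**Step 1: structured pieces.** Put $\Lambda=(4M)^{1/(p-3)}$. Let $P$ be the set of $s\in D$ satisfying

$$E(A_s)\ge\frac{\Delta\,r(s)^2}{4M},\qquad r(s)\le\Lambda\Delta,\qquad E(A_s)\ge\frac{E(A,A_s)}{4M}. \tag{10}$$

The elements $s$ violating any one of these conditions contribute at most $\Delta E/(4M)$ to $Q(A)=\sum_sE(A_s)$. For the first condition this is immediate. For the second,

$$\sum_{r(s)>\Lambda\Delta}r(s)^3\le(\Lambda\Delta)^{3-p}E_p(A)=\frac{\Delta E}{4M}.$$

For the third, use (8) and (2). Hence $\sum_{s\in P}E(A_s)\ge\Delta E/(4M)$.

Since $E(A_s)\le r(s)^3$, each $s\in P$ satisfies

$$r(s)\approx\Delta,\qquad E(A_s)\approx\Delta^3,\qquad E(A,A_s)\lesssim\Delta^3.$$

In particular $|P|\gtrsim E/\Delta^2$. By Balog–Szemerédi–Gowers, for each $s\in P$ we can choose $B^s\subseteq A_s$ with $|B^s|\approx\Delta$ and $|B^s-B^s|\lesssim\Delta$. Put

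$$d(a)=|\{s\in P:a\in B^s\}|,\qquad N=\sum_ad(a)=\sum_{s\in P}|B^s|.$$

Then

$$N\approx|P|\Delta\gtrsim E/\Delta. \tag{11}$$

**Step 2: points of high multiplicity carry little mass.** For $\lambda>0$ put

$$W=\{a:\lambda<d(a)\le2\lambda\},\qquad\eta=\eta(\lambda)=\frac1N\sum_{a\in W}d(a).$$

We claim that

$$\eta(\lambda)^5\lesssim(\Delta/\lambda)^{p-3}. \tag{12}$$

We may assume $W\ne\emptyset$. Put $C^s=B^s\cap W$. Then $\sum_{s\in P}|C^s|=\eta N$ and $|W|\le\eta N/\lambda$. We estimate the second moment of

$$g(x)=\sum_{s\in P}r_{C^s}(x)$$

in two ways.

*Upper bound.* By (8), $g(x)\le r(x)^2$. Also, $g(x)$ counts the pairs $(s,a)$ with $a,a+x\in C^s$. Such a point $a$ lies in $A_x\cap W$, so $g(x)\le2\lambda r(x)$. Raise these two bounds to the powers $p-2$ and $4-p$ and multiply. This gives $g(x)^2\le(2\lambda)^{4-p}r(x)^p$. Therefore

$$\sum_xg(x)^2\le2\lambda^{4-p}\Delta^{p-2}E. \tag{13}$$

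*Lower bound.* Ruzsa's triangle inequality with $Z=C^s\cap C^u$ gives

$$|C^s\cap C^u|\,|C^s-C^u|\le|B^s-B^s|\,|B^u-B^u|\lesssim\Delta^2.$$

Hence $E(C^s,C^u)\gtrsim\Delta^{-2}|C^s|^2|C^u|^2|C^s\cap C^u|$. Summing and applying Cauchy–Schwarz,

$$\begin{aligned}\sum_xg(x)^2=\sum_{s,u\in P}E(C^s,C^u)&\gtrsim\Delta^{-2}\sum_{a\in W}\Big(\sum_{s:\,a\in C^s}|C^s|^2\Big)^2\\&\ge\frac1{\Delta^2|W|}\Big(\sum_{s\in P}|C^s|^3\Big)^2.\end{aligned}$$

By Hölder's inequality and (11),

$$\sum_{s\in P}|C^s|^3\ge\frac{(\eta N)^3}{|P|^2}\gtrsim\eta^3N\Delta^2.$$

Using $|W|\le\eta N/\lambda$ and (11) again, we obtain

$$\sum_xg(x)^2\gtrsim\eta^5\lambda N\Delta^2\gtrsim\eta^5\lambda\Delta E.$$

Comparing this with (13) proves (12).

Since $p>3$, the bounds (12) for $\lambda=2^i\lambda_0$, $i\ge0$, form a convergent geometric series. Take $\lambda_0=M^{C_0}\Delta$ with $C_0=C_0(p)$ large enough that $\sum_{i\ge0}\eta(2^i\lambda_0)\le1/2$. The set $A^*=\{a\in A:d(a)\le\lambda_0\}$ then satisfies

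$$\sum_{s\in P}|B^s\cap A^*|\ge N/2. \tag{14}$$

**Step 3: greedy selection.** Put $\sigma=N/(4|P|)\approx\Delta$. Suppose $H_1,\dots,H_j$ have been chosen. If for some $s\in P$ the set

$$(B^s\cap A^*)\setminus(H_1\cup\dots\cup H_j)$$

has at least $\sigma$ elements, take it as $H_{j+1}$ and put $s_{j+1}=s$. Otherwise stop.

The resulting sets $H_1,\dots,H_k$ are disjoint and have size $\approx\Delta$. They inherit the bounds $|H_j-H_j|\lesssim\Delta$ and $E(A,H_j)\lesssim\Delta^3$ from $B^{s_j}$ and $A_{s_j}$.

Let $T$ be their union. By (14) and the stopping rule,

$$\frac N2\le\sigma|P|+\sum_{a\in T}d(a)\le\frac N4+\lambda_0|T|.$$

So $|T|\ge N/(4\lambda_0)\gtrsim E/\Delta^2$. This proves (9), and hence (3).

**The final assertion of (a).** We use the pruning device of [8, Lemma 13]. Let

$$A'=\Big\{a\in A:\sum_{b\in A}r(a-b)\le2E/n\Big\}.$$

Since $\sum_{a,b\in A}r(a-b)=E$, we have $|A'|\ge n/2$. Every $Z\subseteq A'$ satisfies

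$$E(Z)\le\min\big(|Z|^3,\ 2E|Z|/n\big)\le(2E/n)^{1/2}|Z|^2.$$

Taking $Z=A'_s$ and summing over $s$ gives $Q(A')\le(2E/n)^{1/2}E$. The extra hypothesis gives $Q(A')\ge\Delta E/M^2$. Therefore $n\lesssim E/\Delta^2\lesssim|T|$. ∎

### Proof of (b)

This is the argument of [8, Remark 47]. For a finite set $H$, the function $(s,u)\mapsto r_{H_s}(u)$ is supported on $(H-H)^2$. Its sum is $E(H)$ and its sum of squares is $Q(H)$. Thus

$$Q(H)\ge\frac{E(H)^2}{|H-H|^2}\ge\frac{|H|^8}{|H-H|^4}.$$

Put $b=|H_1|$. The $H_j$ are disjoint, so $Q(A)\ge\sum_jQ(H_j)\gtrsim kb^4$. Hence

$$Q(A)^{p-2}\gtrsim(kb^3)^{p-3}\,(kb^{p+1})\gtrsim E^{p-3}E_p(A)=(\Delta E)^{p-2}.\qquad∎$$

### Proof of (c)

Let $q$ be a power of $2$, and let

$$A=\{(x,y,xy):x,y\in\mathbb F_q\}\subset\mathbb F_q^3.$$

Let $s=(a,b,c)\ne0$. If $a=b=0$, then $A_s$ is empty. Otherwise $(x,y,xy)\in A_s$ exactly when $bx+ay=ab+c$. Given one solution $(x_0,y_0)$, we get

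$$A_s=(x_0,y_0,x_0y_0)+\big\{\big(ta,\ tb,\ t(bx_0+ay_0)+t^2ab\big):t\in\mathbb F_q\big\}.$$

Squaring is additive in characteristic $2$, so $A_s$ is a coset of a subgroup of order $q$. There are $(q^2-1)q$ such elements $s$. Therefore

$$Q(A)=E(A)+(q^2-1)q^4\ge q^6,\qquad E_3(A)=q^6+(q^2-1)q^4\le2q^6.$$

Thus $Q(A)\ge E_3(A)/2=\Delta_3E(A)/2$, which is the hypothesis of (a) with $p=3$ and $M=2$.

Now let $H\subseteq A$ satisfy $|H-H|\le\kappa|H|$. Since $r(s)\le q$ for $s\ne0$,

$$|H|^3/\kappa\le E(H)\le(q+1)|H|^2.$$

So $|H|\le2\kappa q$. Every disjoint family of such sets therefore satisfies

$$\sum_j|H_j|^4\le(2\kappa q)^3|A|\le\frac{8\kappa^3}{q}\,E_3(A).$$

For bounded $\kappa$ and $q\to\infty$, this rules out (3) at $t=3$. ∎

## 5. What remains open

For $A+A$ in terms of $K$ alone, Theorems 1 and 2 give the sharp exponent $7/4$ when $A$ is symmetric. For general $A$ we have not improved the lower exponent $3/2$ that follows from (1), so the optimal exponent lies in $[3/2,7/4]$. We do not claim that the exponents in Theorem 3 are optimal. By Theorem 2, neither can be raised above $7/4$.
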